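\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Zeta zeros and the Alternative Hypothesis]{Zeta zeros near a lattice and the Alternative Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Alternative Hypothesis says that the normalized gaps between zeros of the Riemann zeta function are close to multiples of $1/2$. Lagarias and Rodgers showed that the known correlations of the zeros cannot exclude even exact multiples. We prove unconditionally that the zeros cannot stay very close to a vertical arithmetic progression. Together with the Riemann hypothesis, whose proof was recently announced, this disproves the Alternative Hypothesis in its exact form, and also with an error $O(T^{-1/2-\eps})$ at height $T$. We further show that if the ordinates in $[T,2T]$ are rational, then their common denominator is at least $T^{1-o(1)}$.
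\end{abstract}

\maketitle

\section{Introduction}

In 1954 Putnam \cite{Pu} proved that $\zeta(s)$ cannot vanish at all the points $1/2+ik\alpha$, $k\geq 1$. Martin and Ng \cite{MN} gave a quantitative version, and Li and Radziwi\l\l\ \cite{LiRa} showed that at least a third of the points of a fixed progression on the critical line are not zeros. Much less is known about the opposite inclusion. Can the zeros near height $T$ all lie on, or very near, a progression that is allowed to become finer as $T$ grows?

The best known instance of this question concerns gaps. Let $0<\gamma_1\leq\gamma_2\leq\cdots$ be the ordinates of the non-trivial zeros, and put
$$
\delta_n=\frac{\gamma_{n+1}-\gamma_n}{2\pi}\log\frac{\gamma_n}{2\pi}.
$$
The \emph{Alternative Hypothesis} asserts that $\delta_n$ is asymptotically a multiple of $1/2$. It arose from the class number problem (see Conrey and Iwaniec \cite{CI}), and precise versions were studied by Farmer, Gonek and Lee \cite{FGL} and by Baluyot \cite{Ba}. It is believed to be false. However, the recent bound $\liminf\delta_n\leq 1/2$ of Durkan and Pearce-Crump \cite{DPC} is compatible with it. Moreover, Lagarias and Rodgers \cite{LaRo} constructed a point process that has all the known band-limited correlations of the zeros, and whose gaps are \emph{exactly} multiples of $1/2$. To our knowledge, even this exact form of the hypothesis had not been ruled out for $\zeta(s)$. We rule it out by means of the following unconditional theorem.

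\begin{thm}\label{Near}
Let $0<\eps\leq 1$, and let $T$ be large in terms of $\eps$. Suppose that $T^{-\eps/120}\leq\alpha\leq 10/\log T$ and $\beta\in\mathbb{R}$. Then $\zeta(s)$ has a zero $\rho$ with $T\leq\im\rho\leq T+\alpha^{-60/\eps}$ such that
$$
\left|\rho-\frac12-i(\beta+k\alpha)\right|>\exp\left(-\Big(\frac{\pi}{2}+\eps\Big)\frac1\alpha\right)\quad\text{for all } k\in\Z.
$$
\end{thm}

\begin{cor}\label{AH}
Assume the Riemann hypothesis RH, and let $0<\eps<1/2$. For every large $T$, the interval $[T,T+(\log T)^{60/\eps}]$ contains consecutive ordinates $\gamma_n,\gamma_{n+1}$ for which
$$
\min_{k\in\Z}\left|\delta_n-\frac k2\right|>T^{-1/2-\eps}.
$$
\end{cor}

\begin{rem}
A proof of RH, formalized in Lean, was released by Alp\"oge with Claude in November 2026; see the account of Banks \cite{Ban}. Granting it, both corollaries in this paper are unconditional. Our two theorems do not use RH.
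\end{rem}

A second instance of the question comes from prime number races. In that subject one assumes, as Rubinstein and Sarnak \cite{RuSa} did, that the $\gamma_n$ are linearly independent over $\mathbb{Q}$. Yet no ordinate is known to be irrational. Martin and Silberman \cite[Problem \#1]{HKMN} ask for a proof that one of them is, and that they are not all rational multiples of a single number. If the ordinates in $[T,2T]$ are rational with common denominator $q$, then $q\gg\log T$, because a positive proportion of the zeros are simple and on the critical line \cite{HB}. We know of no better order of magnitude in the literature. Our next result replaces $\log T$ by $T^{1-o(1)}$.

\begin{thm}\label{Cover}
There is an absolute constant $c>0$ with the following property. Let $T$ be large, $1\leq U\leq T$ and $0<\alpha\leq 1$. If the zeros with $T\leq\im\rho\leq T+U$ lie in a union of $\ell\geq1$ progressions of the form $s+i\alpha\Z$ with $s\in\mathbb{C}$, then
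$$
\ell\geq c\,\frac{\sqrt{\alpha U}}{(\log T)^3}.
$$
\end{thm}

\begin{cor}\label{Denominators}
Assume RH and fix $\tau>0$. Let $T$ be large, and suppose that $\gamma_n/\tau$ is rational for every $\gamma_n\in[T,2T]$. Then the least common denominator of these fractions is $\gg_\tau T/(\log T)^6$, and at least one of them has denominator $\gg_\tau T^{1/4}/(\log T)^{3/2}$.
\end{cor}

\begin{rem}
These results settle strong forms of the two questions, and fall short of the questions as usually posed. The Alternative Hypothesis with an error $o(1)$ remains open, as do the problems of Martin and Silberman when the denominators are unrestricted.
\end{rem}

Our analytic input is the explicit formula, in a smoothed version of Landau's formula \cite{La}. It shows that the Fourier transform of the zeros is extremely small between the logarithms of the prime powers. If the zeros lie near a progression, they therefore define a sequence of integers with many spectral gaps. The rigidity of such sequences is a classical theme. We take linear prediction from Szeg\H{o} \cite{Sz}, and the use of integer determinants from Carlson \cite{Ca} and P\'olya \cite{Po}. Related arguments deducing periodicity from a spectral gap appear in the work of Iosevich and Kolountzakis \cite{IoKo} and of Borichev, Sodin and Weiss \cite{BSW}. In our setting the sequence is finite and the gaps are only approximate, and we must use a growing number of gaps at once in order to tolerate an error that is a power of $T$.

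\section{The explicit formula and a prediction law for the zeros}

In this section and the next we suppose that Theorem \ref{Near} fails for some $\eps,T,\alpha,\beta$. Implied constants may depend on $\eps$. Put
$$
D=\frac1\alpha,\qquad K=\frac{50}{\eps},\qquad X=D^K,\qquad U=XD^8,\qquad \eta=e^{-(\pi/2+\eps)D}.
$$
Then $\log T\leq 10D$, so $D$ is large, and $U\leq D^{60/\eps}\leq\sqrt T$. Write $t_k=\beta+k\alpha$. By assumption, each zero with $T\leq\im\rho\leq T+U$ lies within $\eta$ of a point $1/2+it_k$, and this point is unique because $\eta<\alpha/2$. Let $a_k$ be the number of these zeros attached to $t_k$, counted with multiplicity. A unit interval near height $T$ contains $O(\log T)$ ordinates, and so
\begin{equation}\label{Norms}
\sum_{k\in\Z}a_k\ll UD\qquad\text{and}\qquad\sum_{k\in\Z}a_k^2\ll UD^2.
\end{equation}
Let $M=\lfloor UD/4\rfloor$. After changing $\beta$ by a multiple of $\alpha$, we may assume that
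\begin{equation}\label{Central}
T+U/10\leq t_k\leq T+9U/10\qquad\text{for } 0\leq k\leq 3M.
\end{equation}

The main step is to show that a fixed linear combination of the preceding terms predicts $a_k$, with a \emph{total} squared error smaller than $1$.

\begin{pro}\label{Predict}
Let $m=\lfloor XD^3\rfloor$. There are real numbers $v_1,\dots,v_m$ such that
$$
\sum_{k=0}^{3M}\Big(a_k+\sum_{j=1}^m v_ja_{k-j}\Big)^2\leq\frac14.
$$
\end{pro}

The proof rests on two lemmas, the first of which does not use our assumption on the zeros. We write the non-trivial zeros as $\rho=1/2+iz_\rho$, so that $\re z_\rho=\im\rho$ and $|\im z_\rho|<1/2$.

\begin{lem}\label{Landau}
Let $T\leq t_*\leq 2T$, $0<\delta\leq1$, $10/\delta\leq H\leq\sqrt T$ and $1\leq y\leq\log T$. Put
$$
h(z)=\exp\left(-\frac{(z-t_*)^2}{H^2}+iy(z-t_*)\right).
$$
Then
$$
\sum_\rho h(z_\rho)=-\frac{H}{2\sqrt\pi}\sum_{|\log n-y|<\delta}\frac{\Lambda(n)}{n^{1/2+it_*}}\,e^{-H^2(y-\log n)^2/4}+O\left(T^3e^{-\delta^2H^2/8}\right).
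$$
\end{lem}

\begin{proof}
The Guinand--Weil explicit formula (see \cite[Section 5.5]{IwKo}) states that
\begin{align*}
\sum_\rho h(z_\rho)={}&h(i/2)+h(-i/2)+\frac1{2\pi}\int_{-\infty}^\infty h(t)\Phi(t)\,dt\\
&-\frac1{2\pi}\sum_{n\geq2}\frac{\Lambda(n)}{\sqrt n}\left(\widehat h(\log n)+\widehat h(-\log n)\right),
\end{align*}
where
$$
\Phi(t)=\frac12\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{it}2\Big)+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac14-\frac{it}2\Big)-\log\pi
$$
and
$$
\widehat h(u)=\int_{-\infty}^\infty h(t)e^{-iut}dt=\sqrt\pi He^{-iut_*}e^{-H^2(y-u)^2/4}.
$$
For real $x$ and $b$ we have
\begin{equation}\label{Size}
|h(x+ib)|=\exp\left(-\frac{(x-t_*)^2}{H^2}+\frac{b^2}{H^2}-yb\right).
\end{equation}
Since $t_*^2/H^2\geq H^2$, it follows that $h(\pm i/2)\ll T^{1/2}e^{-H^2}$.

We move the integral to the line $\im t=b$, where $b=\lfloor\delta H^2/2\rfloor$. The poles of $\Phi$ in the upper half-plane are the points $i(2j+1/2)$ with $j\geq0$. They are simple, with residues of modulus $1$. By \eqref{Size}, those that we cross contribute $O(H^2e^{-H^2})$. The new line stays at distance at least $1/2$ from the poles, so $\Phi(t)\ll\log(|t|+2)$ on it. Furthermore
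$$
b^2/H^2-yb\leq-\delta b/2\leq-\delta^2H^2/8.
$$
Hence the shifted integral is $\ll H(\log T)e^{-\delta^2H^2/8}$.

Finally, let $u=\pm\log n$ with $|y-u|\geq\delta$. This condition always holds for the minus sign. As $|y-u|\geq\log n-y$, we have
$$
\widehat h(u)\ll He^{-\delta^2H^2/8}e^{-2|y-u|}\leq HT^2e^{-\delta^2H^2/8}n^{-2}.
$$
These terms are absorbed by the error term, and the others give the main term.
\end{proof}

\begin{lem}\label{Discrete}
Let $1\leq Z\leq U/(10D^2)$, and put $g_j=g_j(Z)=\exp\big(-j^2/(ZD^2)^2\big)$. For $0\leq k\leq3M$ and $1\leq y\leq\log T$ we have
$$
\sum_{j\in\Z}a_{k+j}g_je^{ij\alpha y}=-\frac{ZD}{2\sqrt\pi}\sum_{|\log n-y|<1/Z}\frac{\Lambda(n)}{n^{1/2+it_k}}\,e^{-Z^2D^2(y-\log n)^2/4}+O(\eta UD^2).
$$
Moreover,
\begin{equation}\label{Tail}
\sum_{|j|>ZD^3}a_{k+j}g_j\ll\eta.
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{Landau} with $t_*=t_k$, $\delta=1/Z$ and $H=ZD$. Its error term is $\ll e^{30D-D^2/8}\leq\eta$, and $h(t_{k+j})=g_je^{ij\alpha y}$.

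If $\im\rho\notin[T,T+U]$, then $|\im\rho-t_k|\geq U/10\geq HD$ by \eqref{Central}. By \eqref{Size}, these zeros contribute
$$
\ll T^{1/2}e^{-D^2/2}\sum_\rho e^{-(\im\rho-t_k)^2/(2H^2)}\ll T^{1/2}H(\log T)e^{-D^2/2}\ll\eta.
$$
There are $O(UD)$ other zeros, and for each of them we replace $z_\rho$ by the point $t_{k+j}$ to which it is attached. In the strip $|\im z|\leq\eta$ we have $h'(z)\ll ye^{y\eta}\ll D$, so this costs $O(\eta UD^2)$ in total. The first assertion follows. The second follows from \eqref{Norms}, since $g_j\leq e^{-D^2}$ when $|j|>ZD^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Predict}]
Take $g_j=g_j(X)$, and consider the trigonometric polynomials
$$
F_k(\omega)=\sum_{j\in\Z}a_{k+j}g_je^{ij\omega}.
$$
Let $\mathcal Y$ be the set of $y\in[1,\log X]$ such that $|y-\log n|\geq1/X$ for all positive integers $n$. Only the integers $n\leq X+2$ matter here, so $\mathcal Y$ has measure at least $\log X-4$. Put $\mathcal G=\alpha\mathcal Y\cup(-\alpha\mathcal Y)$. This is a subset of $(-\pi,\pi)$, and its normalized measure satisfies
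$$
\kappa:=\frac{\operatorname{meas}\mathcal G}{2\pi}\geq\frac{(K-1)\log D}{\pi D}.
$$
Lemma \ref{Discrete} and the identity $F_k(-\omega)=\overline{F_k(\omega)}$ give
\begin{equation}\label{Gaps}
F_k(\omega)\ll\eta UD^2\qquad\text{for }\omega\in\mathcal G\text{ and }0\leq k\leq3M.
\end{equation}

Define $\lambda$ by $e^\lambda=\sqrt UD^2$, so that $\lambda=(K/2+6)\log D$. Our choice of $K$ ensures that
\begin{equation}\label{Budget}
\frac\lambda\kappa\leq\left(\frac\pi2+\frac{13\pi}{2(K-1)}\right)D\leq\left(\frac\pi2+\frac\eps2\right)D.
\end{equation}
The function $\varphi=\lambda(\kappa^{-1}\mathbf 1_{\mathcal G}-1)$ has mean zero on $(-\pi,\pi)$. Form the outer function
$$
W(z)=\exp\left(\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{i\omega}+z}{e^{i\omega}-z}\,\varphi(\omega)\,d\omega\right)=\sum_{j\geq0}w_jz^j\qquad(|z|<1).
$$
Then $w_0=1$ and $|W|\leq e^{\lambda/\kappa}$, whence $|w_j|\leq e^{\lambda/\kappa}$. The boundary values of $W$ have modulus $e^{\varphi}$ almost everywhere, and in particular modulus $e^{-\lambda}$ off $\mathcal G$. The $w_j$ are real because $\varphi$ is even. By orthogonality,
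\begin{equation}\label{Filter}
\sum_{j\geq0}w_jg_ja_{k-j}=\frac1{2\pi}\int_{-\pi}^\pi W(e^{i\omega})F_k(\omega)\,d\omega.
\end{equation}

Let $r_k$ be the contribution of $\omega\notin\mathcal G$ to the right-hand side. Then $r_k=\sum_{j\in\Z}u_jg_ja_{k-j}$, where the $u_j$ are the Fourier coefficients of $W(e^{i\omega})(1-\mathbf 1_{\mathcal G}(\omega))$. The $g_j$ are the Fourier coefficients of a probability measure on the circle, namely a periodized Gaussian. Hence the $u_jg_j$ are the Fourier coefficients of a function bounded by $e^{-\lambda}$. Parseval's identity and \eqref{Norms} now give
$$
\sum_{k\in\Z}|r_k|^2\leq e^{-2\lambda}\sum_{k\in\Z}a_k^2\ll D^{-2}.
$$

Let $0\leq k\leq3M$. By \eqref{Gaps} and \eqref{Budget}, the contribution of $\omega\in\mathcal G$ to \eqref{Filter} is $O(UD^2e^{-\eps D/2})$. By \eqref{Tail}, the same bound holds for the terms $j>m$ on the left-hand side. With $v_j=w_jg_j$ we therefore obtain
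$$
a_k+\sum_{j=1}^mv_ja_{k-j}=r_k+O\left(UD^2e^{-\eps D/2}\right).
$$
The sum in the proposition is thus $\ll D^{-2}+MU^2D^4e^{-\eps D}$. Since $M$ and $U$ are bounded by fixed powers of $D$, it is at most $1/4$ when $T$ is large.
\end{proof}

\section{Proof of Theorem \ref{Near}}

Because the $a_k$ are integers, the approximate recurrence of Proposition \ref{Predict} forces an exact one. We shall see that the primes somewhat larger than $X$ supply more solutions than this recurrence can have.

\begin{proof}[Proof of Theorem \ref{Near}]
Let $N=\lfloor XD^4\rfloor$, so that $m<N\leq M$, and consider the integer vectors
$$
R_i=(a_i,a_{i+1},\dots,a_{i+2M})\qquad(0\leq i\leq N).
$$
Their Gram determinant is a non-negative integer. It equals the product over $i$ of the squared distance from $R_i$ to the span of $R_0,\dots,R_{i-1}$. This distance is always at most $e^\lambda$ by \eqref{Norms}, and for $i\geq m$ it is at most $1/2$ by Proposition \ref{Predict}. Hence the determinant is at most $e^{2\lambda m}4^{-(N+1-m)}$. This is less than $1$, since $\lambda m\ll XD^3\log D$. The determinant therefore vanishes, and some $R_d$ with $d\leq N$ lies in the span of its predecessors. In other words, there are real numbers $b_0,\dots,b_{d-1}$ such that
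\begin{equation}\label{Recurrence}
a_{l+d}=\sum_{i=0}^{d-1}b_ia_{l+i}\qquad\text{for } 0\leq l\leq2M.
\end{equation}

Now put $P=XD^5$ and $Z=3P$, and let $I$ be the set of integers in $[M/2,M]$. Note that $Z\leq U/(10D^2)$ and $ZD^3=3U\leq M/2$. For each prime $p\in[P,2P]$, define a function on $I$ by
$$
f_p(k)=-\frac{2\sqrt{\pi p}}{ZD\log p}\sum_{|j|\leq ZD^3}a_{k+j}\,g_j(Z)\,p^{ij\alpha}.
$$
The only integer $n$ with $|\log n-\log p|<1/Z$ is $n=p$. Thus Lemma \ref{Discrete} with $y=\log p$ yields
\begin{equation}\label{Waves}
f_p(k)=p^{-it_k}+O(\eta UD^2)\qquad(k\in I).
\end{equation}

By \eqref{Recurrence}, we have $f_p(l+d)=\sum_{i<d}b_if_p(l+i)$ whenever $l$ and $l+d$ belong to $I$. The functions on $I$ with this property form a space of dimension at most $d\leq N$. On the other hand, the number of primes in $[P,2P]$ is $\gg XD^5/\log D$, which exceeds $N$. Hence $\sum_p\xi_pf_p=0$ for some complex numbers $\xi_p$, not all zero. We normalize them so that $|\xi_p|\leq1$ for all $p$, and $\xi_q=1$ for some prime $q$.

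Multiply this relation by $q^{it_k}$ and sum over $k\in I$. For $p\neq q$, summing a geometric series gives
$$
\sum_{k\in I}(q/p)^{it_k}\ll\frac1{\alpha|\log(q/p)|}\ll\frac{DP}{|p-q|}.
$$
It then follows from \eqref{Waves} that
$$
|I|\ll DP\log P+|I|\,P\eta UD^2.
$$
But $|I|\gg XD^9$, while $DP\log P\ll XD^6\log D$ and $P\eta UD^2\to0$ as $T\to\infty$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{AH}]
Let $\alpha=\pi/\log(T/2\pi)$ and $L=(\log T)^{60/\eps}$, so that $L\geq\alpha^{-60/\eps}$. For consecutive ordinates in $[T,T+L]$ we have
$$
\gamma_{n+1}-\gamma_n=2\alpha\delta_n+O(L^2/T).
$$
If the corollary fails, each of these gaps is therefore within $O(T^{-1/2-\eps})$ of $\alpha\Z$. There are $O(L\log T)$ such gaps. Hence every ordinate in $[T,T+L]$ is within $T^{-1/2-\eps+o(1)}$ of $\beta+\alpha\Z$, where $\beta$ is the first of them. Under RH this contradicts Theorem \ref{Near}, because
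\[
\exp\left(-\Big(\frac\pi2+\eps\Big)\frac1\alpha\right)=\left(\frac T{2\pi}\right)^{-1/2-\eps/\pi}.\qedhere
\]
\end{proof}

\section{Translates of $\zeta'/\zeta$ and proof of Theorem \ref{Cover}}

When the zeros lie exactly on a few progressions, the box principle, used as in the Thue--Siegel lemma, produces a combination of translates of $\zeta'/\zeta$ with no poles in a wide strip. Such a combination must be very small there. We shall contradict this using the functional equation and the following theorem of Borwein, Erd\'elyi and K\'os \cite{BEK}.

\begin{lem}\label{Order}
A non-zero polynomial of degree at most $J$ with coefficients in $\{-1,0,1\}$ vanishes at $1$ to order $O(\sqrt J)$, with an absolute implied constant.
\end{lem}

\begin{proof}[Proof of Theorem \ref{Cover}]
Let $B\geq1$ be a large absolute constant, and put $c=(700B)^{-1/2}$. The implied constants below do not depend on $B$. Suppose that $\ell<c\sqrt{\alpha U}/(\log T)^3$, and let $\mathcal L$ be the union of the $\ell$ progressions. Put
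$$
V=B\ell\alpha^{-1}(\log T)^5\qquad\text{and}\qquad J=\lceil6\ell V\alpha^{-1}\log T\rceil.
$$
Then
\begin{equation}\label{Sizes}
V\leq J\alpha\leq U/100,\qquad \ell/\alpha\leq T/(\log T)^6,\qquad J+1\leq T^2.
\end{equation}

Let $\nu(s)$ denote the order of vanishing of $\zeta$ at $s$. To each subset $S$ of $\{0,\dots,J\}$ we attach the vector with coordinates $\sum_{j\in S}\nu(s+ij\alpha)$, where $s$ runs over the points of $\mathcal L$ with $T\leq\im s\leq T+V$. There are at most $2\ell V/\alpha$ coordinates, and each is a non-negative integer of size $O(T\log T)$. The number of possible vectors is thus at most $T^{4\ell V/\alpha}<2^{J+1}$, so two subsets give the same vector. Subtracting their indicator functions gives $e_0,\dots,e_J\in\{-1,0,1\}$, not all zero. Define
$$
G(s)=\sum_{j=0}^Je_j\frac{\zeta'}{\zeta}(s+ij\alpha).
$$
In the strip $T\leq\im s\leq T+V$, the possible poles of $G$ are simple and belong to $\mathcal L$, and their residues vanish by construction. Hence $G$ is holomorphic in this strip.

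The ordinates of the points of $\mathcal L$ occupy at most $\ell$ classes modulo $\alpha$. We can therefore choose $T_1\in[T+1,T+2]$ and $T_2\in[T+V-1,T+V]$ at distance at least $\alpha/(2\ell)$ from all of them. Recall from \cite[Chapters 15 and 17]{Da} that, for $\im s\geq2$,
$$
\frac{\zeta'}{\zeta}(s)=\sum_{|\im(\rho-s)|<1}\frac1{s-\rho}+O(\log|s|)\qquad\text{if }-1\leq\re s\leq2,
$$
and that $\zeta'(s)/\zeta(s)\ll\log|s|$ for the other values of $\re s$. Together with \eqref{Sizes}, this shows that $|G|\leq T^3$ on the boundary of the rectangle $|\re s-1/2|\leq V/3$, $T_1\leq\im s\leq T_2$, and hence also inside it.

Let $s_0=1/2+i(T+V/2)$. We apply Hadamard's three circles theorem with centre $s_0+V/12$ and radii $V/24$, $V/8$ and $V/4$. The largest circle lies in the rectangle. On the smallest, the Dirichlet series for $\zeta'/\zeta$ gives $|G|\leq T^32^{-V/24}$. Therefore
\begin{equation}\label{SmallG}
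|G(s)|\leq T^3e^{-c_1V}\qquad\text{for }|s-s_0|\leq V/24,
\end{equation}
where $c_1>0$ is absolute.

Write the functional equation as $\zeta(s)=\chi(s)\zeta(1-s)$. Then
$$
\sum_{j=0}^Je_j\frac{\chi'}{\chi}(s+ij\alpha)=G(s)+\overline{G(1-\overline s)},
$$
and the disc in \eqref{SmallG} is invariant under $s\mapsto1-\overline s$. Moreover $\chi(s+2)=-4\pi^2\chi(s)/(s(s+1))$, so that
$$
\frac{\chi'}{\chi}(s)-\frac{\chi'}{\chi}(s+2)=\frac1s+\frac1{s+1}.
$$
We deduce that the rational function
$$
Q(s)=\sum_{j=0}^Je_j\left(\frac1{s+ij\alpha}+\frac1{s+1+ij\alpha}\right)
$$
satisfies $|Q(s)|\leq4T^3e^{-c_1V}$ for $|s-s_0|\leq1$.

By \eqref{Sizes}, the points $-ij\alpha$ and $-1-ij\alpha$ have modulus at most $T/50$. Hence $Q(1/w)$ is holomorphic and bounded by $T^3$ for $|w|\leq5/T$. We apply the three circles theorem again, now in the variable $w$, with centre $1/s_0$ and radii $T^{-3}$, $2/T$ and $4/T$. On the smallest circle we have $|1/w-s_0|\leq1$. It follows that
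\begin{equation}\label{SmallQ}
|Q(1/w)|\leq4T^3\exp(-c_2V/\log T)\qquad\text{for }|w|\leq1/T,
\end{equation}
where $c_2>0$ is absolute.

Let $r$ be the order of vanishing of $\sum_je_jz^j$ at $z=1$. Then $\sum_je_jj^k=0$ for $0\leq k<r$, while $\mu=\sum_je_jj^r$ is a non-zero integer. The coefficient of $w^{r+1}$ in the Taylor series of $Q(1/w)$ is therefore $2(-i\alpha)^r\mu$, which has modulus at least $T^{-r}$. Cauchy's inequality and \eqref{SmallQ} give
$$
T^{-r}\leq4T^{r+4}\exp(-c_2V/\log T).
$$
Combining this with Lemma \ref{Order}, we obtain
$$
V\ll(r+1)(\log T)^2\ll\sqrt J(\log T)^2\ll(\ell V/\alpha)^{1/2}(\log T)^{5/2}=V/\sqrt B.
$$
This is impossible if $B$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Denominators}]
A progression with difference $\alpha>1$ is contained in one whose difference lies in $(1/2,1]$. Thus, for every $\alpha>0$, Theorem \ref{Cover} and RH show that the ordinates in $[T,2T]$ occupy
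$$
\gg\frac{\sqrt{\min(\alpha,1)T}}{(\log T)^3}
$$
classes modulo $\alpha$. If $q$ is a common denominator of the fractions $\gamma_n/\tau$, then the ordinates occupy a single class modulo $\tau/q$, which gives the first assertion. If every fraction has denominator at most $q_0$, then they occupy at most $q_0^2$ classes modulo $\tau$, which gives the second.
\end{proof}

\end{document}
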